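\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\LARGE The higher brackets of the Hochschild complex\\[2pt]
of a universal enveloping algebra}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the $L_\infty$-homotopy type of the Hochschild complex of $\U\g$ for every complex reductive Lie algebra $\g$. It has a minimal model, given by a closed formula, with one bracket of arity $d+1$ for each basic invariant polynomial of degree $d$. For semisimple $\g$ this homotopy type determines the Weyl group and is determined by it. The model is a case of a reduction theorem valid for all finite-dimensional Lie algebras. With this theorem we also show that the perfect Lie algebra $\sli(n)\ltimes\C^n$ has a formal Hochschild complex for all $n\geqslant3$, and that the first obstruction to formality can occur at any order $\geqslant 3$.
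\end{abstract}

\section*{Introduction}

Kontsevich's theorem \cite{K03} says that the Hochschild complex of a polynomial algebra is formal: up to $L_\infty$-quasi-isomorphism, this differential graded Lie algebra contains no more information than its cohomology. For a general associative algebra the cohomology carries further brackets of arity $3,4,\dots$. One would like to know when they can be removed, and what they are when they cannot.

For universal enveloping algebras, Bordemann and Makhlouf \cite{BM08} proved formality for $\mathfrak{gl}(n)\ltimes\C^n$, and Elchinger \cite{El12} disproved it for the Heisenberg algebra. Bordemann, Elchinger, Gutt and Makhlouf \cite{BEGM} then used a characteristic $3$-class to disprove it for a class of quadratic Lie algebras containing all nonabelian reductive ones. They also set the aim of computing the higher brackets. They reached it for free Lie algebras and for $\mathfrak{so}(3)$, where one ternary bracket suffices. We know of no such computation for a simple Lie algebra of higher rank.

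Our first main result (Theorem \ref{ThmReductive}) computes all the brackets for every reductive $\g$. Let $P_1,\dots,P_r$ be basic invariant polynomials on $\g$, of degrees $d_1,\dots,d_r$. The Hochschild cohomology of $\U\g$ is $(\Sym\g)^\g\otimes\Lambda(x_1,\dots,x_r)$, with $x_j$ of degree $2d_j-1$. We prove that there is a minimal model whose brackets are multiderivations, and whose only nonzero values on generators are given by
\[
 D_{d_j+1}(f_1,\dots,f_{d_j},x_j)=d_j!\;P_j(df_1,\dots,df_{d_j}),
 \qquad f_i\in(\Sym\g)^\g .
\]
For semisimple $\g$, a ternary bracket suffices only if $\g$ is a product of copies of $\sli(2)$ (Proposition \ref{PropTernary}).

The second main result (Theorem \ref{ThmWeyl}) classifies these homotopy types. Two semisimple Lie algebras have quasi-isomorphic Hochschild complexes if and only if their Weyl groups are isomorphic as reflection groups. So the complex distinguishes all semisimple Lie algebras, except that it cannot tell $\mathfrak{so}(2n+1)$ from $\mathfrak{sp}(2n)$. The graded Lie algebra on the cohomology sees none of this, since its bracket is zero.

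The third main result concerns formality itself. The Hochschild complex of the enveloping algebra of $\sli(n)\ltimes\C^n$, $n\geqslant2$, is formal if and only if $n\neq2$ (Theorem \ref{ThmSaff}). To our knowledge these are the first nonabelian unimodular, and the first perfect, Lie algebras with this property. If $\sli(n)$ is replaced by its diagonal subalgebra, then formality holds to order $n$ and fails at order $n+1$ (Theorem \ref{ThmTorus}). Hence neither the $3$-class nor any fixed number of further obstructions decides formality. We do not classify all Lie algebras with a formal Hochschild complex.

The common tool is Theorem \ref{ThmReduction}. For any finite-dimensional $\g$ and any subalgebra $\s$ which is reductive in $\g$, it replaces the Hochschild complex by a relative Chevalley--Eilenberg complex with finitely many odd generators adjoined, and gives all the brackets. Its underlying complex is the classical one of Chevalley, Koszul and Hochschild--Serre \cite{HS53,GHV76}; see Alekseev and Meinrenken \cite{AM05} for a modern treatment of such small models. The new point is that Chern--Simons elements also control the brackets. We write the Schouten bracket as a Hamiltonian, following Voronov \cite{Vo05}, observe that the Weil algebra of $\g$ then appears as a Poisson commutative subalgebra, and use the Chern--Simons elements to generate a canonical transformation. Producing $L_\infty$-morphisms from Hamiltonian data is also an idea of Voronov \cite{Vo17}. A different bracket on the Chevalley--Eilenberg complex, coming from an invariant scalar product, was studied by Getzler \cite{Ge21}.

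Section \ref{SecGen} fixes conventions and recalls derived brackets. Section \ref{SecRed} proves the reduction theorem. Reductive Lie algebras are treated in Section \ref{SecReductive}, and the two families of semidirect products in Section \ref{SecSemi}.

\section{$L_\infty$-structures and derived brackets}\label{SecGen}

\subsection{Generalities}

The ground field is $\C$, and $\g$ is always finite-dimensional. It is convenient to keep the cochain degree throughout. Thus an \emph{$L_\infty$-structure on a graded space $B$} will mean a coderivation $\overline D$ of $\Sym(B[2])$ of degree $1$, with $\overline D{}^2=0$ and $\overline D(\mathbf 1)=0$. A differential graded Lie algebra $B[1]$ is the case where only the Taylor coefficients $D_1$ and $D_2$ are present. In terms of the degree of $B$, the map $D_k$ is graded symmetric of degree $3-2k$, and the Taylor coefficient $\varphi_k$ of a morphism has degree $2-2k$. We write $\bullet$ for the product of $\Sym(B[2])$.

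A morphism is \emph{strict} if $\varphi_k=0$ for $k\geqslant2$. Subalgebras, ideals, quotients and fibre products refer to strict morphisms. We use the following standard facts \cite{K03,LV12}. Quasi-isomorphisms have quasi-inverses. Every $L_\infty$-algebra is quasi-isomorphic to a \emph{minimal} one, with $D_1=0$, which is unique up to isomorphism. A minimal model $(H,d)$ on the cohomology is given by homotopy transfer: $d_k$ is a sum over rooted trees with $k$ leaves, with the operations $D_i$, $i\geqslant2$, at the vertices, a contracting homotopy $h$ on the internal edges, and the projection to $H$ at the root.

The algebra is \emph{formal} if it is quasi-isomorphic to $(H,d_2)$. As in \cite{BEGM}, a \emph{quasi-isomorphism of order $k$} from $(H,d_2)$ is a morphism of coalgebras which intertwines the differentials on words of length $\leqslant k$ and whose linear part induces an isomorphism in cohomology. We call the algebra \emph{formal to order $k$} if there is one.

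Let $(e_i)$ be a basis of $\g$ with dual basis $(\epsilon^i)$, and let
\[
 C(\g)=C_{CE}(\g,\Sym\g)=\Sym\g\otimes\Lambda\g^*,\qquad |e_i|=0,\quad|\epsilon^i|=1.
\]
Its operations are the Chevalley--Eilenberg differential $\delta$ and the Schouten bracket, which in our symmetric convention reads
\begin{equation}\label{EqSchouten}
 [a,b]=\sum_i\Big(\frac{\partial a}{\partial\epsilon^i}\frac{\partial b}{\partial e_i}
 +(-1)^{|a|}\frac{\partial a}{\partial e_i}\frac{\partial b}{\partial\epsilon^i}\Big).
\end{equation}
The only fact about Hochschild cochains which we need is the following consequence of Kontsevich's theorem.

\begin{theorem}[{\cite[Thm.~3.1]{BEGM}}, based on \cite{K03,BMP05,BM08}]\label{ThmComparison}
The Hochschild complex $C_H(\U\g,\U\g)$, with the Gerstenhaber bracket, is $L_\infty$-quasi-isomorphic to $\big(C(\g),\delta,[~,~]\big)$.
\end{theorem}

We shall refer to $C_H(\U\g,\U\g)$ as the \emph{Hochschild complex of $\g$}.

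\subsection{Derived brackets}

Let $B$ be a free graded commutative algebra on finitely many homogeneous generators $z^i$. Adjoin \emph{momenta} $\zeta_i$ of degree $2-|z^i|$. The algebra $B[\zeta]$ has a Poisson bracket of degree $-2$ with
$\{\zeta_i,z^j\}=\delta_i^j$ and $\{z^i,z^j\}=\{\zeta_i,\zeta_j\}=0$. Let $\varpi:B[\zeta]\to B$ be evaluation at $\zeta=0$. For $\Theta\in\ker\varpi$ put
\[
 D^\Theta_k(a_1,\dots,a_k)=\varpi\{\dots\{\{\Theta,a_1\},a_2\},\dots,a_k\}.
\]
These maps are graded symmetric multiderivations of $B$. They define a coderivation $\overline{D^\Theta}$ of $\Sym(B[2])$ of degree $|\Theta|-2$.

\begin{lemma}[Voronov \cite{Vo05}]\label{LemVoronov}
For $\Theta,\Xi\in\ker\varpi$ we have $\overline{D^{\{\Theta,\Xi\}}}=\big[\overline{D^\Theta},\overline{D^\Xi}\big]$.
\end{lemma}

\begin{proof}
Since $B$ is abelian and $\ker\varpi$ is a Lie subalgebra, all $\Theta,\Xi\in B[\zeta]$ satisfy
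\[
 \varpi\{\Theta,\Xi\}=\varpi\{\Theta,\varpi\Xi\}+\varpi\{\varpi\Theta,\Xi\}.
\]
Symmetric maps may be tested on $e^{\bullet a}$, where $a\in B$ has degree $2$ and coefficients in an auxiliary graded commutative algebra. The map $\Theta\mapsto\Theta^a=\exp(\{\,\cdot\,,a\})\Theta$ preserves the Poisson bracket. Moreover $D^\Theta(e^{\bullet a})=\varpi\Theta^a$ and $D^\Theta(b\bullet e^{\bullet a})=\varpi\{\Theta^a,b\}$. The displayed identity, applied to $\Theta^a$ and $\Xi^a$, is the assertion.
\end{proof}

In particular an element $\Theta\in\ker\varpi$ of degree $3$ with $\{\Theta,\Theta\}=0$ defines an $L_\infty$-structure on $B$. We denote it by $(B,\Theta)$.

\section{Reduction along a reductive subalgebra}\label{SecRed}

\subsection{The model}

Let $\s\subset\g$ be a subalgebra which is \emph{reductive in $\g$}, that is, $\g$ is a semisimple $\s$-module. A Levi subalgebra is an example. Choose an $\s$-stable complement $\m$ and a basis of $\g$ adapted to $\g=\s\oplus\m$, and let $\pr:\g\to\s$ be the projection. Split $\epsilon=\sum_i\epsilon^i\otimes e_i$ as $\theta+\epsilon_\m$, with values in $\s$ and $\m$ respectively, and put
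\[
 F=\delta\theta+\tfrac12[\theta,\theta]_\g=-\tfrac12\pr[\epsilon_\m,\epsilon_\m]_\g\in\Lambda^2\m^*\otimes\s,
 \qquad
 \nabla a=\sum_{e_i\in\s}\frac{\partial a}{\partial e_i}\otimes e_i .
\]
Here $[~,~]_\g$ is the Lie bracket of $\g$. Note that $F=0$ if $\m$ is an ideal.

Choose homogeneous free generators $P_1,\dots,P_r$ of $(\Sym\s^*)^\s$, of degrees $d_1,\dots,d_r$. We also regard $P_j$ as a symmetric multilinear form, normalized by $P_j(\xi,\dots,\xi)=P_j(\xi)$. With variables $x_j$ of degree $2d_j-1$, define
\[
 M(\g,\s)=(\Sym\g\otimes\Lambda\m^*)^\s\otimes\Lambda(x_1,\dots,x_r).
\]
The first factor is the relative Chevalley--Eilenberg complex. It is stable under $\delta$ and the Schouten bracket, and we extend both linearly over $\Lambda(x)$. For $0\leqslant k\leqslant d_j$ put
\begin{multline}\label{EqPi}
 \Pi_{j,k}(a_0,\dots,a_k)=\\
 \frac{d_j!}{(d_j-k)!}\sum_{i=0}^k\pm\frac{\partial a_i}{\partial x_j}\,
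 P_j\big(\nabla a_0,\dots,\widehat{\nabla a_i},\dots,\nabla a_k,F,\dots,F\big),
\end{multline}
where $\pm$ is the Koszul sign for moving $a_i$ to the front. Put $\Pi_{j,k}=0$ for $k>d_j$. These maps preserve $M(\g,\s)$, because $P_j$ is invariant, $F$ and $\nabla$ are equivariant, and none of them introduces a factor from $\s^*$.

\begin{theorem}\label{ThmReduction}
With the above notation:
\begin{enumerate}
\item The maps
\[
 D_1=\delta+\sum_j\Pi_{j,0},\qquad D_2=[~,~]+\sum_j\Pi_{j,1},\qquad
 D_{k+1}=\sum_j\Pi_{j,k}\quad(k\geqslant2)
\]
define an $L_\infty$-structure on $M(\g,\s)$.
\item There is an explicit $L_\infty$-quasi-isomorphism $M(\g,\s)\to C(\g)$, given by \eqref{EqMorphism} below. Hence $M(\g,\s)$ is quasi-isomorphic to the Hochschild complex of $\g$.
\end{enumerate}
\end{theorem}

\subsection{The Chern--Simons transformation}

We recall what is needed from Chern--Weil theory \cite{CS74,GHV76}. Let $(\mathcal W,Q)$ be a graded commutative differential algebra, let $\theta\in\mathcal W^1\otimes\s$, and let $K=Q\theta+\frac12[\theta,\theta]_\g$. The Chern--Simons element
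\begin{equation}\label{EqCS}
 \mathrm{cs}_j=d_j\int_0^1P_j(\theta,K_t,\dots,K_t)\,dt,
 \qquad K_t=tK+\tfrac12(t^2-t)[\theta,\theta]_\g,
\end{equation}
satisfies $Q\,\mathrm{cs}_j=P_j(K)$. Setting $K=0$ in \eqref{EqCS} gives invariant forms $\omega_j\in\Lambda\s^*$. The transgression theorem says that $H(\s,\C)=\Lambda(\omega_1,\dots,\omega_r)$. More generally, if $N$ is a direct sum of finite-dimensional simple $\s$-modules, then \cite{HS53}
\begin{equation}\label{EqHS}
 H(\s,N)=N^\s\otimes\Lambda(\omega_1,\dots,\omega_r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmReduction}]
\textbf{1.} Let $B=C(\g)\otimes\Lambda(x)$. Denote the momenta of $e_i$, $\epsilon^i$, $x_j$ by $\xi^i$, $\beta_i$, $\eta_j$. The element
\[
 \Theta=\sum_i\big(\delta(e_i)\,\xi^i+\delta(\epsilon^i)\,\beta_i+\xi^i\beta_i\big)
\]
has degree $3$. Its derived brackets are $\delta$ and \eqref{EqSchouten}, extended linearly over $\Lambda(x)$. A polynomial in the momenta is determined by its derived brackets, so Lemma \ref{LemVoronov} gives $\{\Theta,\Theta\}=0$. Thus $Q=\{\Theta,\,\cdot\,\}$ is a differential on $B[\zeta]$, and
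\[
 Q\epsilon^i=\delta\epsilon^i+\xi^i,\qquad Q\eta_j=0 .
\]
It follows that the subalgebra $\mathcal W$ generated by the $\epsilon^i$ and $\xi^i$ is stable under $Q$; it is the Weil algebra of $\g$. The key fact is that $\mathcal W[\eta]$ is \emph{Poisson commutative}, since it contains no pair of conjugate variables.

The curvature of $\theta\in\mathcal W^1\otimes\s$ with respect to $Q$ is
\[
 K=F+\sum_{e_i\in\s}\xi^i\otimes e_i .
\]
With $\mathrm{cs}_j\in\mathcal W$ as in \eqref{EqCS}, define
\[
 S=\sum_j\mathrm{cs}_j\,\eta_j,\qquad \Xi=\sum_jP_j(K)\,\eta_j .
\]
They lie in $\mathcal W[\eta]\cap\ker\varpi$ and have degrees $2$ and $3$. We have $\{S,\Theta\}=-QS=-\Xi$ and $\{S,\Xi\}=0$. Therefore
\begin{equation}\label{EqGauge}
 \exp(\{S,\,\cdot\,\})(\Theta+\Xi)=\Theta .
\end{equation}
In particular $\{\Theta+\Xi,\Theta+\Xi\}=0$. The derived brackets of $P_j(K)\eta_j$ are the maps \eqref{EqPi}. So $M(\g,\s)$, with the stated operations, is a subalgebra of $(B,\Theta+\Xi)$.

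\textbf{2.} The coderivation $\overline{D^S}$ has degree $0$. It lowers the total number of factors $x_j$ by one, so it is locally nilpotent. Its exponential is therefore an automorphism of the coalgebra $\Sym(B[2])$. By Lemma \ref{LemVoronov} and \eqref{EqGauge}, it is an $L_\infty$-isomorphism $(B,\Theta+\Xi)\to(B,\Theta)$. Evaluation at $x=0$ is a strict morphism $(B,\Theta)\to C(\g)$. We take the composite
\begin{equation}\label{EqMorphism}
 M(\g,\s)\hookrightarrow(B,\Theta+\Xi)\xrightarrow{\ \exp\overline{D^S}\ }(B,\Theta)
 \xrightarrow{\ x=0\ }C(\g).
\end{equation}

Let $\mathrm{cs}_j^0=\varpi(\mathrm{cs}_j)\in\Lambda\g^*$. Then $D_1^S=\sum_j\mathrm{cs}^0_j\,\partial/\partial x_j$. Hence the linear part of \eqref{EqMorphism} is the algebra morphism which is the inclusion on relative cochains and sends $x_j$ to $\mathrm{cs}^0_j$.

Filter its source and target by the number of factors from $\m^*$. These filtrations are finite. On the associated graded space of the source the differential is zero. On that of the target it is the Chevalley--Eilenberg differential of $\s$ with values in $N=\Sym\g\otimes\Lambda\m^*$. Since $F$ is quadratic in $\m^*$, we have $\mathrm{cs}_j^0\equiv\omega_j$ modulo $\m^*$. By \eqref{EqHS} the associated graded map is a quasi-isomorphism, hence so is the linear part of \eqref{EqMorphism}. The last assertion follows from Theorem \ref{ThmComparison}.
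\end{proof}

\section{Reductive Lie algebras}\label{SecReductive}

\subsection{The minimal model}

Let $\g$ be reductive, with Cartan subalgebra $\tf$ and Weyl group $W$. Let $Z=(\Sym\g)^\g$. We regard $f\in Z$ as a polynomial function on $\g^*$, so that $df$ takes values in $\g$.

\begin{theorem}\label{ThmReductive}
Let $\g$ be reductive, and let $P_1,\dots,P_r$ be basic invariant polynomials on $\g$.
\begin{enumerate}
\item The Hochschild complex of $\g$ has the minimal model $H=Z\otimes\Lambda(x_1,\dots,x_r)$ with brackets
\begin{equation}\label{EqMinimal}
 D_{k+1}(a_0,\dots,a_k)=k!\sum_{j:\,d_j=k}\ \sum_{i=0}^k\pm\frac{\partial a_i}{\partial x_j}\,
 P_j\big(da_0,\dots,\widehat{da_i},\dots,da_k\big),
\end{equation}
where $d$ acts on the factor $Z$.
\item Formula \eqref{EqMinimal} remains valid when $Z$ and the $P_j$ are replaced by their restrictions to $\tf^*$ and $\tf$. In particular the homotopy type depends only on the linear group $W\subset GL(\tf)$.
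\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} Take $\s=\g$ in Theorem \ref{ThmReduction}. Then $\m=0$ and $F=0$. The relative complex is $Z$, on which $\delta$ and the Schouten bracket vanish. Only the operations $\Pi_{j,d_j}$ remain, and they have arity at least $2$.

\textbf{2.} By Chevalley's theorem, restriction identifies $Z$ with $(\Sym\tf)^W$ and $(\Sym\g^*)^\g$ with $(\Sym\tf^*)^W$. For $f\in Z$ and $\lambda\in\tf^*\subset\g^*$, the vector $df(\lambda)$ is fixed by the maximal torus. So it lies in $\tf$, and it is the differential of $f|_{\tf^*}$ at $\lambda$.
\end{proof}

\begin{remark}
For $\g=\mathfrak{so}(3)$ let $P_1$ be the Killing form and $q\in\Sym^2\g$ its inverse. Then $P_1(dq,dq)=4q$. For $\alpha,\beta,\gamma\in\C[q]$ we obtain $D_3(\alpha,\beta,\gamma x_1)=8q\alpha'\beta'\gamma$, which is the bracket found in \cite[Sec.~3.3.2]{BEGM}. For $\g=\mathfrak{gl}(n)$ take $P_j(\xi)=\tr\xi^j$ and $f_k(A)=\frac1k\tr A^k$. Then
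\[
 D_{j+1}(f_{k_1},\dots,f_{k_j},x_j)=j!\,\tr A^{k_1+\dots+k_j-j},\qquad 1\leqslant j\leqslant n .
\]
\end{remark}

\subsection{Models with only a ternary bracket}

Individual higher brackets depend on the choice of a minimal model, so the next statement needs a proof. We use twisting by a Maurer--Cartan element, a standard device recalled for instance in \cite{DTT09}.

\begin{prop}\label{PropTernary}
Let $\g$ be semisimple. Its Hochschild complex has a minimal model with $D_k=0$ for all $k\geqslant4$ if and only if $\g$ is a product of copies of $\sli(2)$.
\end{prop}

\begin{proof}
The condition on $\g$ says that all $d_j$ equal $2$. It is sufficient by Theorem \ref{ThmReductive}.

Conversely, let $\varphi$ be an isomorphism from the model \eqref{EqMinimal} to a minimal model $(H',D')$ with $D_k'=0$ for $k\geqslant4$. Since $D_2=0$, also $D_2'=0$. Let $c_1,\dots,c_r$ be homogeneous generators of $Z$. Introduce variables $u_i$ of degree $2$, and put $\alpha=\sum_iu_ic_i$ and $\alpha'=\varphi_1(\alpha)$.

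As $H$ and $H'$ vanish in negative degrees, $D_k(\alpha,\dots,\alpha)$ and $\varphi_k(\alpha,\dots,\alpha)$ vanish for $k\geqslant2$. So $\alpha$ is a Maurer--Cartan element with image $\alpha'$. The twisted differentials on $H[u]$ and $H'[u]$ are
\[
 b=\sum_k\frac1{k!}D_{k+1}(\alpha,\dots,\alpha,\cdot\,)=\sum_jP_j(d\alpha)\frac{\partial}{\partial x_j},
 \qquad b'=\frac12D_3'(\alpha',\alpha',\cdot\,).
\]
They are intertwined by $\sum_k\frac1{k!}\varphi_{k+1}(\alpha,\dots,\alpha,\cdot\,)$. This map is $\varphi_1$ plus terms lowering the degree in $H$. It is thus a $\C[u]$-linear isomorphism, and it restricts to the bijection $\varphi_1:Z[u]\to H'^{\,0}[u]$.

The $b'$-coboundaries in $H'^{\,0}[u]$ form the $\C[u]$-module $b'(H'^{\,3}[u])$, which is generated by elements quadratic in $u$. The $b$-coboundaries in $Z[u]$ form the ideal generated by the $P_j(d\alpha)$. So this ideal is already generated by those $P_j(d\alpha)$ with $d_j=2$.

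Now evaluate at a regular point $\lambda\in\tf^*$, where the $dc_i(\lambda)$ form a basis of $\tf$. We find that every $P_j|_\tf$ lies in the ideal of $\Sym\tf^*$ generated by the quadratic basic invariants. Averaging over $W$, we get the same inside $(\Sym\tf^*)^W$. This forces $d_j=2$ for all $j$.
\end{proof}

\subsection{Recovering the Weyl group}

Let $\g\neq0$ be semisimple. Identify $Z$ with the ring of functions on $\tf^*/W$, and let $Z^+$ be the ideal of the origin. Let $\Lf$ be the Lie algebra of $W$-invariant polynomial vector fields on $\tf^*$, acting on $Z$. It contains the Euler field $\mathsf e$, and all its elements vanish at the origin. Hence $\Lf Z=Z^+$.

That a variety can be recovered from its vector fields is a familiar principle, see \cite{HM93}. In our case the following elementary form of it is enough.

\begin{lemma}\label{LemCentroid}
A linear map $T:Z^+\to Z^+$ satisfies $T\circ\Lf\subset\Lf$ if and only if it is multiplication by an element of $Z$.
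\end{lemma}

\begin{proof}
One direction is clear. Suppose that $T\circ\Lf\subset\Lf$. Let $a,b\in Z^+$ be nonzero and homogeneous, of degrees $k$ and $l$. For $z\in Z$ the map $T\circ z\mathsf e$ is a derivation. Applying it to $a^2$ gives $T(za^2)=aT(za)$. Taking $z=a$ and applying it to $ab$ gives
\[
 (k+l)\,T(a^2b)=l\,aT(ab)+k\,bT(a^2).
\]
Substituting $T(a^2b)=aT(ab)$ and $T(a^2)=aT(a)$, we get $T(ab)=bT(a)$. By symmetry $bT(a)=aT(b)$. So $T$ is multiplication by an invariant rational function $\rho$, and $\rho\,\mathsf e$ is a polynomial vector field. If $r\geqslant2$ this makes $\rho$ a polynomial. If $r=1$, then $\rho$ is even and has at most a simple pole at $0$, so it is again a polynomial.
\end{proof}

\begin{theorem}\label{ThmWeyl}
For semisimple Lie algebras $\g_1,\g_2$ the following are equivalent:
\begin{enumerate}
\item Their Hochschild complexes are $L_\infty$-quasi-isomorphic.
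\item There is a linear isomorphism $\tf_1\to\tf_2$ which conjugates $W_1$ onto $W_2$.
\item They have the same simple factors, up to replacing factors $\mathfrak{so}(2n+1)$ by $\mathfrak{sp}(2n)$ or conversely.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of 2 and 3 is the classification of Weyl groups, and 2 implies 1 by Theorem \ref{ThmReductive}. Assume 1. We may suppose that both Lie algebras are nonzero.

For each of them choose the Killing forms of the simple factors as the quadratic $P_j$. The degree $3$ part of $H$ is the sum of the corresponding $Zx_j$, and
\[
 D_3(a,b,zx_j)=2z\,P_j(da,db),\qquad a,b,z\in Z .
\]
By Solomon's theorem \cite{So63}, the $W$-invariant polynomial $1$-forms are generated over $Z$ by the differentials of basic invariants. We may choose each basic invariant to depend on one simple factor only. Raising indices with the Killing form, we see that the operators $b\mapsto D_3(a,b,y)$, for $a\in H^0$ and $y\in H^3$, span exactly $\Lf$.

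The two minimal models are isomorphic and have $D_1=D_2=0$. So the linear part of an isomorphism intertwines the brackets $D_3$. In degree $0$ it is a linear bijection $\varphi:Z_1\to Z_2$ with $\varphi\Lf_1\varphi^{-1}=\Lf_2$. In particular $\varphi(Z_1^+)=Z_2^+$. By Lemma \ref{LemCentroid} there is an isomorphism of algebras $\psi:Z_1\to Z_2$ with
\[
 \varphi(za)=\psi(z)\varphi(a),\qquad z\in Z_1,\ a\in Z_1^+ .
\]
For $X\in\Lf_1$, the commutator of $X$ with multiplication by $z$ is multiplication by $X(z)$. Conjugating this relation by $\varphi$ gives $(\varphi X\varphi^{-1})(\psi z)=\psi(Xz)$. Thus $\psi\Lf_1\psi^{-1}=\Lf_2$.

The origin of $\tf^*/W$ is the only point where all of $\Lf$ vanishes. The discriminant $\Delta$, the image of the reflection hyperplanes, is the set of points where $\Lf$ does not span the tangent space. So $\psi$ defines an isomorphism $\tf_2^*/W_2\to\tf_1^*/W_1$ which respects origins and discriminants.

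The fundamental group of a hyperplane complement is normally generated by meridians, and $\tf^*\to\tf^*/W$ ramifies with index two along the reflection hyperplanes. Hence the covering $\tf^*_{\mathrm{reg}}\to(\tf^*/W)\setminus\Delta$ belongs to the subgroup normally generated by the squares of the meridians of $\Delta$. Our isomorphism therefore lifts to these coverings, equivariantly for an isomorphism $W_2\cong W_1$ of their deck groups. The lift and its inverse are locally bounded near the hyperplanes, because the quotient maps are finite. They extend to an equivariant biholomorphism $\tf_2^*\to\tf_1^*$ fixing $0$. Its derivative at $0$ conjugates $W_2$ onto $W_1$, which proves 2.
\end{proof}

\section{Semidirect products with $\C^n$}\label{SecSemi}

Let $n\geqslant2$ and $\g=\s\ltimes V$, where $V=\C^n$ is an abelian ideal. Here $\s$ is either $\sli(n)$ or its subalgebra $\tf$ of diagonal matrices. In both cases $r=n-1$. We apply Theorem \ref{ThmReduction} with $\m=V$, so that $F=0$, and we write $M=M(\g,\s)$.

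\subsection{The relative complex}

Identify $\s^*$ with $\s$ by the trace form, and denote its points by $A$. After applying the automorphism $A\mapsto-A^T$ if necessary, we may take $V^*$ to be the standard module, with points $v$. A relative cochain is an $\s$-invariant polyvector field on $V^*$ depending polynomially on the parameter $A$. The bracket is the Schouten bracket on $V^*$. Up to a global sign,
\begin{equation}\label{EqDeltaRel}
 \delta=\sum_{e_i\in\s}X_i\wedge\frac{\partial}{\partial e_i},
\end{equation}
where $X_i$ is the linear vector field of $e_i$. Formula \eqref{EqDeltaRel} defines a derivation of square zero on non-invariant polyvector fields as well, and it commutes with $\nabla$.

Let $O=(\Sym\s)^\s=\C[c_1,\dots,c_{n-1}]$. We define the $c_j$ and a further invariant $f$, of degree $N$ in $A$, as follows:
\[
\begin{array}{llll}
 \s=\sli(n): & c_j=\tr A^{j+1}, & f=\det(v,Av,\dots,A^{n-1}v), & N=\binom n2;\\[2pt]
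 \s=\tf: & c_j\text{ linear coordinates}, & f=v_1\cdots v_n, & N=0 .
\end{array}
\]
Let $E$ be the Euler field of $V^*$, and let $\tau=\partial_{v_1}\wedge\dots\wedge\partial_{v_n}$. Put
\begin{gather*}
 \Omega=O\otimes\Lambda(\delta c_1,\dots,\delta c_{n-1}),\qquad H_0=\Lambda(E,x_1,\dots,x_{n-1}),\\
 H_+=\C[f]\otimes H_0,\qquad H_-=O\tau\otimes\Lambda(x_1,\dots,x_{n-1}).
\end{gather*}
The use of the $c_j$ and their Hamiltonian vector fields as a frame goes back to the study of $\mathfrak{gl}(n)\ltimes\C^n$ by Dufour and Zung \cite{DZ02}. We define the \emph{weight} $w$ of a polyvector field by letting $nw$ be its degree in $v$ minus its polyvector degree. So $w(f)=1$ and $w(\tau)=-1$.

\begin{lemma}\label{LemRelative}
\begin{enumerate}
\item $\tau$ is a nonzero multiple of $f^{-1}E\,\delta c_1\cdots\delta c_{n-1}$, and
\[
 M=\big(\Omega[f]\otimes H_0\big)\oplus H_-\ \subset\ M[f^{-1}]=\Omega[f,f^{-1}]\otimes H_0 .
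\]
\item The differential is the de Rham differential of $\Omega$. The cohomology of $M$ is $H_+\oplus H_-$, and that of $M[f^{-1}]$ is $\C[f,f^{-1}]\otimes H_0$.
\item The Schouten bracket is bilinear over $\Omega\otimes\Lambda(x)$, and is determined by $[E,f]=nf$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} For $\sli(n)$, the vector field $\delta c_j$ is a nonzero multiple of $(A^j-\frac1n\tr A^j)v$. For $\tf$, the $\delta c_j$ are the vector fields of a basis of $\tf$. In both cases $E\,\delta c_1\cdots\delta c_{n-1}$ is a nonzero multiple of $f\tau$. So $E$ and the $\delta c_j$ form an invariant frame on the set $f\neq0$.

The invariant regular functions on this set are $O[f,f^{-1}]$. This is clear for $\tf$. For $\sli(n)$, the basis $g=(v,Av,\dots,A^{n-1}v)$ puts $A$ into companion form. This identifies the set with $GL(n)\times\C^{n-1}$, and $f$ with $\det g$. We obtain the description of $M[f^{-1}]$.

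Its elements of weight $\geqslant0$ are visibly polynomial. A polynomial polyvector field has $w\geqslant-1$, with equality only for multiples of $\tau$ whose coefficient does not depend on $v$. This gives the description of $M$.

\textbf{2.} By part 1, a nonzero element of $M$ of weight $k\geqslant0$ has degree at least $kN$ in $A$. Since $\delta$ preserves the weight and lowers the degree in $A$, we get $\delta f=0$. Also $\delta E=0$ and $\delta H_-=0$. Now apply the Poincar\'e lemma.

\textbf{3.} The elements of $O$ are central for the bracket, and the centre is a subalgebra stable under $\delta$. So $\Omega$ is central.
\end{proof}

Besides $w$, the algebra $M[f^{-1}]$ has three gradings that we shall use:
\begin{itemize}
\item the degree $\ell$ in $A$;
\item the form degree $\nu$ in $\Omega$;
\item the polyvector degree $p$, which is $\nu$ plus the degree in $E$.
\end{itemize}
The $x_j$ have degree zero for all four. On $H_-$ we have $w=-1$, $\nu=n-1$ and $p=n$. The Schouten bracket preserves $w$, $\ell$ and $\nu$, and lowers $p$ by one.

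\subsection{The special affine Lie algebra}

Let $\s=\sli(n)$ and $P_j(\xi)=\tr\xi^{j+1}$. The operations of $M$ are $\delta$, the Schouten bracket, and the maps $D_{k+1}=\Pi_{k-1,k}$ for $2\leqslant k\leqslant n$. Being multiderivations, they extend to an $L_\infty$-structure on $M[f^{-1}]$.

\begin{lemma}\label{LemHigher}
Let $k\geqslant2$.
\begin{enumerate}
\item $D_{k+1}$ preserves $w$ and $p$, and lowers $\ell$ by $k$.
\item $D_{k+1}$ vanishes if two of its arguments lie in $H_0$, or if all of them lie in $H_+$.
\item $D_{k+1}$ lowers $\nu$ by at most one, and $D_3$ preserves $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} This is immediate from \eqref{EqPi}.

\textbf{2.} Each term of \eqref{EqPi} applies $\nabla$ to all arguments but one, and $\nabla H_0=0$. On $H_+$ the value is a multiple of $\tr(\nabla f)^k$. This invariant has weight $k$ and degree $k(N-1)<kN$ in $A$, so it is zero.

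\textbf{3.} The first claim holds because $p$ is preserved and $p-1\leqslant\nu\leqslant p$. For the second it suffices to check, on the generators $c_i,f,\delta c_i,E$, that the biderivation $\langle a,b\rangle=\tr(\nabla a\,\nabla b)$ preserves $\nu$. It vanishes if one argument is $E$, and it sends two functions to a function.

The element $\langle c_i,\delta c_j\rangle$ is an invariant linear vector field with traceless matrix. The invariant linear vector fields form $OE\oplus\Omega^1$, and $\Omega^1$ is the traceless part. So $\langle c_i,\delta c_j\rangle\in\Omega^1$. Finally, $\delta$ commutes with $\nabla$, whence
\[
 \langle f,\delta c_j\rangle=\delta\langle f,c_j\rangle\in f\Omega^1,\qquad
 \langle\delta c_i,\delta c_j\rangle=\delta\langle c_i,\delta c_j\rangle\in\Omega^2 .\qedhere
\]
\end{proof}

Thus $H_+$ is a subalgebra of $M$ with only a binary bracket. But $H_+\oplus H_-$ is not a subalgebra, since $[f,\tau]$ is a nonzero coboundary. We shall treat the two summands by different constructions and glue the results over $H_0$.

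\begin{theorem}\label{ThmSaff}
Let $\g=\sli(n)\ltimes\C^n$.
\begin{enumerate}
\item For $n\geqslant3$ the Hochschild complex of $\g$ is formal.
\item For $n=2$ it is not formal.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} We connect $M$ to a graded Lie algebra by strict quasi-isomorphisms.

\smallskip
\emph{Step 1: an algebra containing $M$ in which $H_-$ becomes exact.} Grade $M[f^{-1}]$ by
\[
 \kappa=\ell-Nw+p+2w .
\]
Then
\begin{gather*}
 \kappa(x_j)=0,\qquad\kappa(E)=1,\qquad\kappa(f)=2,\\
 \kappa(c_j)=\kappa(\delta c_j)=j+1,\qquad\kappa(\tau)=N+n-2 .
\end{gather*}
The differential preserves $\kappa$, the Schouten bracket lowers it by $1$, and $D_{k+1}$ lowers it by $k$. Let $I$ be the span of the homogeneous elements with $\kappa\geqslant2$, and let $M'=H_0\oplus I$.

We claim that $M'$ is a subalgebra and $I$ an ideal in it. All operations vanish on $H_0$, and $[I,I]\subset I$. Also $[H_0,I]\subset I$, since the $x_j$ are central and $[E,\cdot\,]$ preserves $\kappa$. For $k\geqslant2$, a nonzero value of $D_{k+1}$ on elements of $H_0\cup I$ has at least $k$ arguments in $I$, by Lemma \ref{LemHigher}. So it has $\kappa\geqslant2k-k\geqslant2$. This proves the claim, and gives a strict morphism $M'\to H_0$.

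By Lemma \ref{LemRelative}, the cohomology of $I$ is $f\C[f]\otimes H_0$. So the inclusion $H_+\subset M'$ is a quasi-isomorphism. Since $n\geqslant3$ we have $\kappa(\tau)\geqslant2$, and the values listed above show that $M\subset M'$.

\smallskip
\emph{Step 2: a quotient in which $H_-$ survives.} Choose a vector space complement $\Gamma$ of $\delta O$ in $\Omega^1$. Put
\[
 J=\big((\Gamma\oplus\Omega^{\geqslant2})\otimes H_0\big)\oplus\big(f\,\Omega[f]\otimes H_0\big),
 \qquad M''=H_0\oplus H_-\oplus J .
\]
The complex $\Gamma\oplus\Omega^{\geqslant2}$ is acyclic. So $M''$ is a subcomplex of $M$, and the inclusion is a quasi-isomorphism. We claim that $M''$ is a subalgebra, that $J$ is an ideal in it, and that the only nonzero operation on $M''/J=H_0\oplus H_-$ is the bracket of $H_0$ with $H_-$.

Consider an operation of arity $\geqslant2$ whose arguments are homogeneous for $w$ and $\nu$ and lie in $H_0$, $H_-$ or $J$. If at most one argument lies outside $H_0$, then only the Schouten bracket can be nonzero. The bracket with $H_0$ preserves both $H_-$ and $J$, because $[E,\cdot\,]$ is multiplication by $nw$. It remains to show that the value lies in $J$ when at least two arguments lie in $H_-\cup J$.

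Let $\mu=\nu+w$. It is zero on $H_0$ and at least $1$ on $J$. On $H_-$ it equals $n-2\geqslant1$. The Schouten bracket and $D_3$ preserve $\mu$, so their values have $\mu\geqslant2$. For $k\geqslant3$, a nonzero value of $D_{k+1}$ has at least $k$ arguments outside $H_0$, so all its components have $\mu\geqslant k-1\geqslant2$. An element of $M$ with $w\geqslant0$ and $\mu\geqslant2$ lies in $J$. We are left with values of weight $-1$, and we show that they vanish.

In that case some argument lies in $H_-$. For the Schouten bracket, the other argument has weight $0$ and lies in $J$, so it has $\nu\geqslant1$. The value has $\nu\geqslant n$ and is zero. For $D_{k+1}$ with $k\geqslant2$, the argument in $H_-$ already has the maximal polyvector degree $p=n$. For the value to be nonzero, all other arguments must have $p=0$. Then none of them lies in $H_-$, so they all have weight $0$. Elements of $J$ of weight $0$ have $p\geqslant1$, so these arguments all lie in $H_0$, contrary to our assumption. This proves the claim.

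\smallskip
\emph{Step 3: gluing.} Both $M'$ and $M''/J$ map strictly onto $H_0$. The two resulting maps $M''\to H_0$ agree, because $H_-\oplus J\subset I$. We obtain strict morphisms
\[
 M\longleftarrow M''\longrightarrow M'\times_{H_0}(M''/J)\longleftarrow H_+\times_{H_0}(M''/J).
\]
The first arrow is a quasi-isomorphism by Step 2. As a complex, the third term is $M'\oplus H_-$, with cohomology $H_+\oplus H_-$. On cohomology the middle arrow is the identity on $H_+$, and it is the identity on $H_-$ modulo $H_+$. So it is a quasi-isomorphism. The last arrow is one by Step 1. Its source has zero differential and only a binary bracket. Hence $M$ is formal, and Theorem \ref{ThmReduction} finishes the proof of part 1.

\medskip
\textbf{2.} Let $n=2$ and $c=c_1$. We have $H^1=\C[f]E$ and $H^2=O\tau$. Since $\tau$ is a nonzero multiple of $f^{-1}E\,\delta c$, Lemma \ref{LemRelative} shows that $[\tau,fE]$ is a nonzero multiple of $\delta(cE)$. Moreover $[\tau,\tau]=0$, $D_3(\tau,\tau,fE)=0$ and $[\tau,cE]=\pm2c\tau$. So in a transferred minimal model
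\[
 d_3(\tau,\tau,fE)=\pm2\,\big[\tau,h[\tau,fE]\big]
\]
is a nonzero multiple of $c\tau$, modulo $\C\tau$.

If $M$ were formal, $d_3$ would be the Chevalley--Eilenberg coboundary of some $\varphi_2$; this is the vanishing of the $3$-class of \cite[Prop.~1.4]{BEGM}. Since $d_2(\tau,\tau)=d_2(\tau,fE)=0$, the value of such a coboundary on $(\tau,\tau,fE)$ lies in $d_2(\tau,H^1)+d_2(fE,H^2)$. The bracket preserves weights and $H^2$ has weight $-1$, so this space is $\C\tau$. This is a contradiction.
\end{proof}

\subsection{The diagonal subalgebra}

\begin{theorem}\label{ThmTorus}
For every $n\geqslant2$, the Hochschild complex of $\tf\ltimes\C^n$ is formal to order $n$, but not to order $n+1$.
\end{theorem}

\begin{proof}
Now all $d_j$ equal $1$. Choose the $P_j$ dual to the $c_j$. The only operations of $M$ are $\delta$ and
\[
 D_2(a,b)=[a,b]+\sum_j\Big(\frac{\partial a}{\partial x_j}\frac{\partial b}{\partial c_j}
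 +(-1)^{|a||b|}\frac{\partial b}{\partial x_j}\frac{\partial a}{\partial c_j}\Big).
\]
The derivations $\partial/\partial c_j$ kill $f$, $E$ and the $\delta c_i$. So $D_2$ preserves $w$ and $\nu$, and $H_+$ is a subalgebra.

We transfer the structure to $H=H_+\oplus H_-$. Let $h$ be zero on $H_-$. On $\Omega[f]\otimes H_0$ let it be induced by the standard homotopy of $\Omega$: contraction with the Euler field $\sum_jc_j\partial_{c_j}$, divided by the total degree in the $c_j$ and $\delta c_j$. It lowers $\nu$ by one and kills $H_+$.

\smallskip
\emph{The brackets $d_3,\dots,d_n$ vanish.} Consider a binary tree with $k\geqslant3$ leaves in $H_+\cup H_-$ which makes a nonzero contribution to $d_k$. It has $k-2$ internal edges. The branch above each internal edge contains a leaf from $H_-$, since $h$ kills the subalgebra $H_+$. Such a leaf has $\nu=n-1$.

If the value of the tree lies in $H_+$, it has $\nu=0$, so $h$ has been applied at least $n-1$ times. Suppose that the value lies in $H_-$. The values of $h$ have weight $\geqslant0$, so one input of the root vertex is a leaf from $H_-$. The other input comes from an internal edge and must have $\nu=0$. Again $h$ has been applied at least $n-1$ times. In both cases $k\geqslant n+1$. Hence $M$ is formal to order $n$.

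\smallskip
\emph{The bracket $d_{n+1}$.} Among the cocycles $f,\tau,x_1,\dots,x_{n-1}$, the only pair with nonzero $D_2$ is $(f,\tau)$. Its bracket is a nonzero multiple of the coboundary $\omega=\delta c_1\cdots\delta c_{n-1}$. So the only trees contributing to $d_{n+1}(f,\tau,x_1,\dots,x_{n-1})$ first join $f$ and $\tau$, and then attach the $x_j$ one at a time.

For a $k$-form $\sigma$ with constant coefficients we have $D_2(x_j,h\sigma)=\frac1k\iota_j\sigma$, where $\iota_j$ is contraction with $\partial/\partial c_j$. The $x_j$ are odd and the $\iota_j$ anticommute. Hence all $(n-1)!$ orders give the same contribution, a nonzero multiple of $\iota_1\cdots\iota_{n-1}\omega=\pm1$. As $d_2$ vanishes on all pairs of our classes, we obtain
\begin{equation}\label{EqUnit}
 \overline d\,(f\bullet\tau\bullet x_1\bullet\dots\bullet x_{n-1})=\lambda\cdot1,\qquad\lambda\neq0,
\end{equation}
where $1\in H^0$ is regarded as a word of length one.

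Suppose that $M$ is formal to order $n+1$. Then there is a coalgebra automorphism $\Psi$ of $\Sym(H[2])$ with $\Psi\,\overline d=\overline{d_2}\,\Psi$ on words of length $\leqslant n+1$. Its linear part $\Psi_1$ is an automorphism of $(H,d_2)$. Applying $\Psi$ to \eqref{EqUnit} and taking the component of length one gives $\Psi_1(1)\in d_2(H,H)$. So $1\in d_2(H,H)$. But the degree zero part of $d_2(H,H)$ is $d_2(H^0,H^1)=f\C[f]$, a contradiction.

By Theorem \ref{ThmReduction}, both conclusions pass from $M$ to the Hochschild complex.
\end{proof}

\begin{thebibliography}{BEGM18}

\bibitem[AM05]{AM05} A.~Alekseev, E.~Meinrenken, \emph{Equivariant cohomology and the Maurer--Cartan equation}, Duke Math. J. 130 (2005), 479--521.

\bibitem[BEGM18]{BEGM} M.~Bordemann, O.~Elchinger, S.~Gutt, A.~Makhlouf, \emph{$L_\infty$-formality check for the Hochschild complex of certain universal enveloping algebras}, arXiv:1807.03086.

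\bibitem[BM08]{BM08} M.~Bordemann, A.~Makhlouf, \emph{Formality and deformations of universal enveloping algebras}, Internat. J. Theoret. Phys. 47 (2008), 311--332.

\bibitem[BMP05]{BMP05} M.~Bordemann, A.~Makhlouf, T.~Petit, \emph{D\'eformation par quantification et rigidit\'e des alg\`ebres enveloppantes}, J. Algebra 285 (2005), 623--648.

\bibitem[CS74]{CS74} S.-S.~Chern, J.~Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. 99 (1974), 48--69.

\bibitem[DTT09]{DTT09} V.~Dolgushev, D.~Tamarkin, B.~Tsygan, \emph{Formality theorems for Hochschild complexes and their applications}, arXiv:0901.0069.

\bibitem[DZ02]{DZ02} J.-P.~Dufour, N.~T.~Zung, \emph{Nondegeneracy of the Lie algebra $\mathfrak{aff}(n)$}, arXiv:math/0208036.

\bibitem[El12]{El12} O.~Elchinger, doctoral thesis, Universit\'e de Haute-Alsace, 2012.

\bibitem[Ge21]{Ge21} E.~Getzler, \emph{Batalin--Vilkovisky formality for Chern--Simons theory}, arXiv:2110.10209.

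\bibitem[GHV76]{GHV76} W.~Greub, S.~Halperin, R.~Vanstone, \emph{Connections, Curvature, and Cohomology}, vol.~III, Academic Press, 1976.

\bibitem[HM93]{HM93} H.~Hauser, G.~M\"uller, \emph{Affine varieties and Lie algebras of vector fields}, Manuscripta Math. 80 (1993), 309--337.

\bibitem[HS53]{HS53} G.~Hochschild, J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603.

\bibitem[Ko03]{K03} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[LV12]{LV12} J.-L.~Loday, B.~Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem[So63]{So63} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963), 57--64.

\bibitem[Vo05]{Vo05} Th.~Voronov, \emph{Higher derived brackets for arbitrary derivations}, arXiv:math/0412202.

\bibitem[Vo17]{Vo17} Th.~Voronov, \emph{``Nonlinear pullbacks'' of functions and $L_\infty$-morphisms for homotopy Poisson structures}, J. Geom. Phys. 111 (2017), 94--110.

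\end{thebibliography}

\end{document}
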